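\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\Bbbk}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\scA}{\mathscr{A}}
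\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}

\title[Grothendieck rings of towers of TGWAs over curves]
{Grothendieck rings of towers of twisted generalized Weyl algebras over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hartwig and Rosso presented the Grothendieck ring of a tower of rank one generalized Weyl algebras over $\C[z,z^{-1}]$, for weight modules supported on a finite orbit. They asked about rank two, where even the simple modules were unknown. We treat twisted generalized Weyl algebras of every rank, over every smooth affine curve, and every orbit. We classify the simple weight modules and compute the composition factors of their tensor products. This leads to a presentation of the Grothendieck ring, with finitely many generators over a group algebra whenever the monoid of parameters is finitely generated. We also show that over a nodal curve, or over the plane, the ring need not exist.
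\end{abstract}
\maketitle

\section{Introduction}

\emph{Twisted generalized Weyl algebras} (TGWAs) were introduced by Mazorchuk and Turowska \cite{MT} as an extension of the generalized Weyl algebras of Bavula \cite{Bav}. A TGWA $A(t)$ of rank $n$ is built from a base ring $R$, commuting automorphisms $\si_1,\ldots,\si_n$ of $R$, and a parameter $t\in R^n$. Its weight modules can be studied one orbit at a time, for the action of $\Z^n$ on the maximal ideals of $R$.

Hartwig and Rosso \cite{HR1} proposed to let $t$ run through a monoid $\sM$, and to regard the tensor product over $R$ of an $A(t)$-module and an $A(t')$-module as an $A(tt')$-module. For each orbit $\om$, this joins the Grothendieck groups of the resulting tower of algebras into a ring $\scA(\om,\sM)$. They computed this ring in three cases. For shifts of $\C[z]$ they treated rank one, where the orbit is a line, and rank two, where it is a cylinder \cite{HR1}. The main theorem of \cite{HR2} gives generators and relations in rank one over $\C[z,z^{-1}]$, when the orbit is finite. Both papers raise the case of a finite orbit in rank two, that is, a torus.

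The obstacle is the classification of simple weight modules. It is known in rank one \cite{DGO}, for orbits with trivial stabilizer \cite{MPT} (see \cite{GRW} for the related Bell--Rogalski algebras), and for the cylinder \cite{H18}. For general orbits, Hartwig \cite{H06} described the simple modules with \emph{no proper inner breaks}. On a finite orbit many simple modules do have such breaks. Moreover, the relations between the generators $X_i$ and $X_j$ of a TGWA are only given implicitly.

We make these relations explicit by using the orders of vanishing of the $t_i$ as lengths of the arrows of a quiver with vertex set $\om$. The simple modules then live on the strongly connected subquivers that are convex for these lengths (Theorem \ref{thm:simple}). A tensor product is computed by intersecting two subquivers and taking strongly connected components (Theorem \ref{thm:tensor}).

Our main result is Theorem \ref{thm:main}. It presents $\scA(\om,\sM)$ by generators and relations when $R$ is the coordinate ring of a smooth affine curve over an algebraically closed field. There is no restriction on the rank, the automorphisms, the orbit or the characteristic. If $\sM$ is finitely generated, then we need only the characters of the stabilizer and finitely many further generators. The relations are those describing the action of the characters, finitely many quadratic straightening relations, and finitely many binomials. This extends \cite[Theorem 4.3]{HR2}. For the higher rank versions of the tower in \cite{HR2} we give formulas for the simple modules and an explicit generating set. In particular, Theorems \ref{thm:torus} and \ref{thm:explicit} settle the case of the torus.

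One would like to allow any commutative domain $R$. The classification of simple modules does extend, provided that the stabilizer acts trivially on $R$, as is assumed in \cite{HR2} (Theorem \ref{thm:domain}). The ring does not. Over a nodal curve and over the plane, the tensor product of two simple modules can fail to be an $A(tt')$-module (Proposition \ref{prop:counter}). So neither smoothness nor dimension one can be omitted from the main theorem.

Several of our tools come from earlier work. The elements $a^*a$ and the reduction to noncommutative tori are used in \cite{H06}. The reading of rank two parameters as conserved currents is from \cite{H18}, which builds on work of Hartwig and Rosso. Tensor products of quiver representations are related to fiber products of quivers in \cite{Her,KS}, and for rank one in \cite[\S 6]{HR2}. The functions $\nu$ of Section \ref{sec:roots} play the role that perfect matchings play for dimer models \cite{IU}. Primitive binomials are a standard tool for toric ideals \cite{Stu}.

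The paper has five further sections.
\begin{itemize}
\item In Section \ref{sec:background} we recall the definitions and describe weight modules as quiver representations.
\item In Section \ref{sec:simple} we classify the simple modules and compute their tensor products.
\item In Section \ref{sec:presentation} we prove the main theorem.
\item In Section \ref{sec:roots} we work out the finite orbits of $\C[z,z^{-1}]$.
\item In Section \ref{sec:other} we consider other base rings.
\end{itemize}

\subsection{Future Directions}
Our sets of generators and relations are not minimal, and it would be good to find minimal ones for the torus. We prove nothing about split Grothendieck rings. For a finite orbit and $t=(1,\ldots,1)$, the weight modules are the finite-dimensional representations of a free abelian group of rank $n$. So for $n\ge2$ one would have to restrict the class of indecomposable modules.

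\section{Background and Notation}\label{sec:background}

\subsection{Twisted generalized Weyl algebras and Grothendieck rings}
Throughout, $\K$ is an algebraically closed field, $R$ is a commutative $\K$-algebra which is a domain, and $K$ is its fraction field. We fix commuting $\K$-algebra automorphisms $\si_1,\ldots,\si_n$ of $R$ and write $\si^g=\si_1^{g_1}\cdots\si_n^{g_n}$ for $g\in\Z^n$. We also fix a maximal ideal $\Fm_0$ with $R/\Fm_0=\K$. Its orbit is $\om$ and its stabilizer is $H\subseteq\Z^n$.

\begin{Definition}[\cite{MT}, {\cite[\S 2]{HR1}}]
Let $t\in(R\setminus\{0\})^n$. Adjoin to $R$ generators $X_i,Y_i$, $1\le i\le n$, with the relations
\[
X_ir=\si_i(r)X_i,\quad Y_ir=\si_i^{-1}(r)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\si_i(t_i),\quad X_iY_j=Y_jX_i
\]
for $r\in R$ and $i\ne j$. The TGWA $A(t)$ is the quotient of this algebra by the ideal of $R$-torsion elements. We call $t$ \emph{consistent} if $R\to A(t)$ is injective.
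\end{Definition}

\begin{Theorem}[\cite{FH}]\label{thm:FH}
The tuple $t$ is consistent if and only if, for distinct indices,
\[
t_it_j=\si_j^{-1}(t_i)\,\si_i^{-1}(t_j),\qquad t_j\,\si_i\si_k(t_j)=\si_i(t_j)\,\si_k(t_j).
\]
\end{Theorem}

All parameters below are consistent. The algebra $A(t)$ is $\Z^n$-graded, with $\deg X_i=-\deg Y_i$ the $i$-th basis vector, and $A(t)_0=R$. It has an anti-involution $*$ that fixes $R$ and exchanges $X_i$ and $Y_i$ (see \cite[\S 3.1]{H06}). It embeds in the localization $D(t)=K\otimes_RA(t)$. There the $X_i$ and $Y_i$ are invertible, so each graded component has dimension one over $K$. Computing $X_iX_jY_iX_i$ in two ways gives
\begin{equation}\label{eq:XX}
X_iX_j=X_jX_i\cdot\si_j^{-1}(t_i)/t_i\qquad(i\ne j).
\end{equation}
For nonzero homogeneous $a\in D(t)$, put $\Nm(a)=a^*a\in K^\times$. Then
\begin{equation}\label{eq:norm}
\Nm(ab)=\si^{-\deg b}(\Nm(a))\Nm(b),\qquad \Nm(c)=c^2\quad(c\in K^\times).
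\end{equation}
Applying $\Nm$ to the equation $ab=ba\cdot(a^{-1}b^{-1}ab)$, we find
\begin{equation}\label{eq:comm}
(a^{-1}b^{-1}ab)^2=\frac{\si^{-\deg b}(\Nm(a))}{\Nm(a)}\cdot\frac{\Nm(b)}{\si^{-\deg a}(\Nm(b))}.
\end{equation}

The next lemma is the localized form of the coproduct of \cite{HR1}.

\begin{Lemma}\label{lem:mult}
Let $w$ be a word of degree zero in the $X_i^{\pm1}$ and $Y_i^{\pm1}$, and let $w(t)\in K^\times$ be its value in $D(t)$. Then $w(tt')=w(t)w(t')$.
\end{Lemma}

\begin{proof}
The sum $\bigoplus_gD(t)_g\otimes_KD(t')_g$ of tensor products of left vector spaces is a graded ring under componentwise multiplication. It is torsion-free and its degree zero part is $K$. The elements $X_i\otimes X_i$ and $Y_i\otimes Y_i$ satisfy the relations for $tt'$. So they define a homomorphism from $D(tt')$ which is the identity on $K$. Apply it to $w(tt')$.
\end{proof}

A \emph{weight module} will mean an $A(t)$-module $M=\bigoplus_{\Fm\in\om}M_\Fm$ with $\Fm M_\Fm=0$ and $\dim_\K M_\Fm<\infty$. We call $t$ its \emph{parameter} and write $A(t)\text{-wmod}_\om$ for the category of these modules. For a monoid $\sM$ of consistent tuples, put
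\[
\scA(\om,\sM)=\bigoplus_{t\in\sM}\C\otimes_\Z K_0\big(A(t)\text{-wmod}_\om\big).
\]
Following \cite{HR1}, let $X_i$ and $Y_i$ act diagonally on $M\otimes_RM'=\bigoplus_\Fm M_\Fm\otimes_\K M'_\Fm$. If this always gives an $A(tt')$-module, then $[M][M']=[M\otimes_RM']$ makes $\scA(\om,\sM)$ a commutative algebra. We check this for smooth curves in Proposition \ref{prop:vmod}.

\subsection{Weight modules as quiver representations}
Let $Q$ be the quiver with vertex set $\om$ which has, for each $\Fm$ and $i$, an arrow $\Fm\to\si_i(\Fm)$ labeled $X_i$ and an opposite arrow labeled $Y_i$. We write $a^*$ for the opposite of an arrow $a$. \emph{Walks} are directed, may be trivial, and are composed from right to left. The product of the labels of a walk $\ga$ is $X_\ga\in A(t)$, and $\deg\ga=\deg X_\ga$. Two walks $\ga,\ga'$ are \emph{parallel} if they have the same source and the same degree. In that case we put
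\[
c(\ga,\ga')=X_\ga^{-1}X_{\ga'}\in K^\times.
\]
Representations of $Q$ are taken to be finite-dimensional at each vertex. A weight module $M$ is such a representation, and its submodules are its subrepresentations. We write $M_\ga$ for the action of $\ga$.

\begin{Definition}
A valuation $v$ of $K$, with values in any ordered abelian group, is \emph{admissible} if its valuation ring dominates $R_{\Fm_0}$, its residue field is $\K$, and $v\circ\si^h=v$ for all $h\in H$.
\end{Definition}

The main example is the order of vanishing at a point of a smooth curve. Other valuations are needed only in Section \ref{sec:other}. Fix an admissible $v$. For $\Fm=\si^g(\Fm_0)$ put $v_\Fm=v\circ\si^{-g}$. If $v_\Fm(c)\ge0$, let $c(\Fm)\in\K$ be the residue of $c$. Give the arrow $\Fm\to\si_i(\Fm)$ labeled $X_i$, and also its opposite, the \emph{length} $v_\Fm(t_i)\ge0$. The length $\ell(\ga)=\ell^t(\ga)$ of a walk is the sum of the lengths of its arrows. Clearly $\ell^{tt'}=\ell^t+\ell^{t'}$. By \eqref{eq:norm}, parallel walks with source $\Fm$ satisfy
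\begin{equation}\label{eq:length}
v_\Fm(\Nm(X_\ga))=\ell(\ga),\qquad 2v_\Fm\big(c(\ga,\ga')\big)=\ell(\ga')-\ell(\ga).
\end{equation}

\begin{Definition}
A \emph{$v$-module} with parameter $t$ is a representation $M$ of $Q$ such that
\begin{equation}\label{eq:vmod}
M_{\ga'}=c(\ga,\ga')(\Fm)\,M_\ga
\end{equation}
for all $\Fm\in\om$ and all parallel walks $\ga,\ga'$ from $\Fm$ with $\ell(\ga)\le\ell(\ga')$. In particular $M_{\ga'}=0$ if $\ell(\ga)<\ell(\ga')$.
\end{Definition}

\begin{Proposition}\label{prop:vmod}
\begin{enumerate}[{\rm (a)}]
\item Every $v$-module with parameter $t$ is a weight module over $A(t)$.
\item If the valuation ring of $v$ is $R_{\Fm_0}$, then every weight module is a $v$-module.
\item The tensor product of $v$-modules with parameters $t$ and $t'$ is a $v$-module with parameter $tt'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let $r\in R$ act on $M_\Fm$ by $r(\Fm)$. This respects the relations that move $r$ past $X_i$ and $Y_i$. Modulo those, a homogeneous relation of $A(t)$ has the form $\sum_kX_{\ga_k}r_k=0$, where we read the words as parallel walks from a given vertex $\Fm$. Let $\ga$ be a shortest one among the $\ga_k$. Then $\sum_kc(\ga,\ga_k)r_k=0$. Taking residues and using \eqref{eq:vmod}, we get $\sum_kr_k(\Fm)M_{\ga_k}=0$.

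(b) Write $c(\ga,\ga')=r/s$ with $r,s\in R$ and $s\notin\Fm$. Then $X_{\ga'}s=X_\ga r$ in $A(t)$, which gives \eqref{eq:vmod}.

(c) Let $c$ and $c'$ be the values of $c(\ga,\ga')$ for $t$ and $t'$. The value for $tt'$ is $cc'$ by Lemma \ref{lem:mult}. Suppose $v_\Fm(cc')\ge0$. If both $c$ and $c'$ have nonnegative valuation, take the tensor product of the two relations \eqref{eq:vmod}. Otherwise, say, $v_\Fm(c)<0<v_\Fm(c')$. Then $M_\ga=0$ and $M'_{\ga'}=0$, so both walks act by zero on the tensor product.
\end{proof}

\section{Simple weight modules and their tensor products}\label{sec:simple}

In this section $v$ is a fixed admissible valuation. Over a smooth curve, ``$v$-module'' can be read as ``weight module''.

\begin{Definition}
Let $\Ga$ be a nonempty strongly connected subquiver of $Q$, not necessarily full. A single vertex is allowed. We call $\Ga$ \emph{geodesic} if every walk in $\Ga$ is shortest among the walks in $Q$ parallel to it. We call $\Ga$ \emph{convex} if, in addition, every walk that is parallel to a walk in $\Ga$ and has the same length lies in $\Ga$.
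\end{Definition}

These notions depend only on the length function. We write $t$-convex or $\ell$-convex when needed.

Let $\Ga$ be strongly connected, let $\Fm$ be a vertex of $\Ga$, and let $\Pi=\pi_1(\Ga,\Fm)$ be the fundamental group of the graph with one edge for each arrow of $\Ga$. It is generated by the closed walks at $\Fm$. The maps $\ga\mapsto X_\ga$ and $\deg$ extend to homomorphisms on $\Pi$. We put $H_\Ga=\deg(\Pi)\subseteq H$ and $\Pi_0=\ker(\deg)$.

\begin{Lemma}\label{lem:normal}
As a normal subgroup of $\Pi$, the group $\Pi_0$ is generated by the elements $\ga^{-1}\ga'$, where $\ga,\ga'$ are parallel closed walks at $\Fm$ in $\Ga$.
\end{Lemma}

\begin{proof}
The walks $\ga_1\ga_2$ and $\ga_2\ga_1$ are parallel, so the quotient by these elements is abelian. Hence each element of the quotient is represented by $\ga^{-1}\ga'$ for two closed walks. If it has degree zero, it is trivial.
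\end{proof}

Now let $\Ga$ be geodesic. The map $w\mapsto v_\Fm(\Nm(X_w))$ is a homomorphism on $\Pi$. It vanishes on $\Pi_0$ by \eqref{eq:length} and Lemma \ref{lem:normal}. So we have a character
\[
\kappa:\Pi_0\to\K^\times,\qquad\kappa(w)=X_w(\Fm).
\]
Conjugating $w$ by a walk $\delta$ that ends at $\Fm$ replaces $X_w$ by $\si^{-\deg\delta}(X_w)$, which has the same residue at the source of $\delta$. Hence $\kappa$ is invariant under conjugation and under change of base point. It follows that
\[
\beta^t_\Ga(\deg w,\deg w')=\kappa(w^{-1}w'^{-1}ww')
\]
is a well-defined alternating bicharacter of $H_\Ga$. Let $Z^t_\Ga\subseteq H_\Ga$ be its radical. By Lemma \ref{lem:mult}, if $\Ga$ is geodesic for both $t$ and $t'$, then
\begin{equation}\label{eq:beta}
\beta^{tt'}_\Ga=\beta^t_\Ga\,\beta^{t'}_\Ga.
\end{equation}
A \emph{$\kappa$-representation} is a finite-dimensional representation of $\Pi$ on which $\Pi_0$ acts by the scalars $\kappa$. The following facts about noncommutative tori are standard (compare \cite[\S 4]{H06}).

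\begin{Lemma}\label{lem:torus}
Write $Z=Z^t_\Ga$. A nonzero $\kappa$-representation exists if and only if $[H_\Ga:Z]<\infty$. In that case this index is invertible in $\K$, and the irreducible $\kappa$-representations have dimension $[H_\Ga:Z]^{1/2}$. They are classified by the character through which $\deg^{-1}(Z)$ acts, and this can be any character extending $\kappa$.
\end{Lemma}

\begin{proof}
The $\kappa$-representations are the finite-dimensional modules over a twisted group algebra $B$ of $H_\Ga$ with commutator $\beta=\beta^t_\Ga$. If there is one of dimension $m>0$, then taking determinants gives $\beta^m=1$, so $mH_\Ga\subseteq Z$. Conversely, let the index be finite. Since $\beta$ embeds $H_\Ga/Z$ in its character group, the index is invertible in $\K$. The center of $B$ is the Laurent polynomial ring spanned by the degrees in $Z$. The quotient of $B$ at any character of the center is a twisted group algebra of $H_\Ga/Z$. It is semisimple by Maschke's theorem and has center $\K$, so it is a matrix algebra.
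\end{proof}

We say that a representation $M$ of $Q$ is \emph{flat with support $\Ga$} if $M_\Fm\ne0$ exactly at the vertices of $\Ga$, the arrows of $\Ga$ act bijectively, and all other arrows act by zero. For strongly connected $\Ga$, giving $M$ up to isomorphism is the same as giving its \emph{holonomy}, which is the representation of $\Pi$ on $M_\Fm$. Nonzero subrepresentations of $M$ are again flat with support $\Ga$. So $M$ is simple if and only if its holonomy is irreducible.

\begin{Lemma}\label{lem:flat}
Let $M$ be a simple representation of $Q$. Suppose that at each vertex the actions of closed walks commute up to nonzero scalars. Then $M$ is flat with strongly connected support.
\end{Lemma}

\begin{proof}
If $\ga$ is a closed walk at $\Fm$, then $\ker M_\ga$ is stable under all closed walks at $\Fm$. By simplicity, $M_\ga$ is zero or bijective. Let $a$ be an arrow with $M_a\ne0$. By simplicity there is a walk $\delta$ back to the source of $a$ with $M_\delta M_a\ne0$. Then $M_\delta M_a$ is bijective. So $M_aM_\delta$ is nonzero, hence also bijective, and $M_a$ is bijective. Finally, any two vertices with nonzero spaces are joined by a walk acting nontrivially, so the support is strongly connected.
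\end{proof}

\begin{Lemma}\label{lem:convex}
Let $M$ be flat with strongly connected support $\Ga$. Then $M$ is a $v$-module if and only if $\Ga$ is convex and the holonomy is a $\kappa$-representation.
\end{Lemma}

\begin{proof}
A walk acts nontrivially exactly when it lies in $\Ga$. Let $M$ be a $v$-module, let $\ga$ lie in $\Ga$, and let $\ga'$ be parallel to $\ga$. Since $M_\ga\ne0$, we have $\ell(\ga')\ge\ell(\ga)$. If equality holds, then $M_{\ga'}\ne0$ by \eqref{eq:vmod}. So $\Ga$ is convex. The elements $w\in\Pi_0$ that act by $\kappa(w)$ form a normal subgroup of $\Pi$. It is all of $\Pi_0$ by \eqref{eq:vmod} and Lemma \ref{lem:normal}.

Conversely, let $\ga,\ga'$ be parallel with $\ell(\ga)\le\ell(\ga')$. If $\ga'$ lies in $\Ga$, then so does $\ga$, and \eqref{eq:vmod} says that $\ga^{-1}\ga'$ acts by $\kappa(\ga^{-1}\ga')$. If $\ga'$ does not lie in $\Ga$, then either $\ga$ does not lie in $\Ga$ or $\ell(\ga)<\ell(\ga')$. In both cases the two sides of \eqref{eq:vmod} vanish.
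\end{proof}

Let $\T=\Hom(H,\K^\times)$. For $\xi\in\T$, choose an extension of $\xi$ to $\Z^n$. Let $U_\xi$ be the representation with $\K$ at each vertex in which each arrow $a$ acts by $\xi(\deg a)$. It is a simple $v$-module with parameter $(1,\ldots,1)$, and its isomorphism class depends only on $\xi$.

\begin{Theorem}\label{thm:simple}
Every simple $v$-module with parameter $t$ is flat. The supports that occur are exactly the $t$-convex subquivers $\Ga$ with $[H_\Ga:Z^t_\Ga]<\infty$. The simple modules with such a support correspond, by holonomy, to the irreducible $\kappa$-representations. Their nonzero weight spaces have dimension $[H_\Ga:Z^t_\Ga]^{1/2}$. The group $\T$ permutes them transitively by $S\mapsto U_\xi\otimes_RS$, with stabilizer the group of characters trivial on $Z^t_\Ga$.
\end{Theorem}

\begin{proof}
If $\ga_1,\ga_2$ are closed walks at the same vertex, then $\ga_1\ga_2$ and $\ga_2\ga_1$ are parallel and have equal length. So Lemma \ref{lem:flat} applies to every simple $v$-module. The classification now follows from Lemmas \ref{lem:convex} and \ref{lem:torus}. Tensoring with $U_\xi$ multiplies the holonomy by $\xi\circ\deg$, and every character of $Z^t_\Ga$ extends to $H$. This gives the last statement.
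\end{proof}

The modules with no proper inner breaks in \cite{H06} are those whose support has only arrows of length zero. For a simple module $S$, we write $\Ga(S)$ for its support, $Z(S)$ for the corresponding radical, and $d(S)$ for the dimension of its nonzero weight spaces. We call $S$ \emph{thin} if $d(S)=1$.

\begin{Example}
Let $R=\C[z,z^{-1}]$, with $\si_i(z)=-z$ and $t_i=z$ for all $i$. All lengths are zero, so $Q$ is the only convex subquiver. By \eqref{eq:XX} the $X_i$ anticommute. Thus $\beta(h,h')=(-1)^{h\cdot h'}$ on $H=\{h\mid\sum h_i\text{ is even}\}$, and $d(S)=2^{\lfloor(n-1)/2\rfloor}$ for every simple weight module $S$.
\end{Example}

\begin{Theorem}\label{thm:tensor}
Let $S,S'$ be simple $v$-modules with parameters $t,t'$, and let $\Delta$ be a strongly connected component of $\Ga(S)\cap\Ga(S')$.
\begin{enumerate}[{\rm (a)}]
\item The subquiver $\Delta$ is $tt'$-convex, and the restriction $W_\Delta$ of $S\otimes_RS'$ to $\Delta$ is a subquotient of $S\otimes_RS'$. If there are finitely many components, then $S\otimes_RS'$ has a filtration whose layers are the $W_\Delta$.
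\item Put $Z^\circ=Z(S)\cap Z(S')\cap H_\Delta$. The elements of $\pi_1(\Delta)$ with degree in $Z^\circ$ act on $S$ and $S'$ by characters $\chi$ and $\chi'$. The composition factors of $W_\Delta$ are the simple modules $T$ with parameter $tt'$ and support $\Delta$ on which these elements act by $\chi\chi'$. Each has multiplicity
\[
\frac{d(S)\,d(S')}{d(T)\,[Z(T):Z^\circ]}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The tensor product is zero or flat with support $\Ga(S)\cap\Ga(S')$. A set of vertices that is closed under the arrows of this quiver defines a submodule. This applies to the set of vertices reachable from $\Delta$, and to the same set with $\Delta$ removed. The quotient of these two submodules is $W_\Delta$. If there are finitely many components, ordering them compatibly with reachability gives the filtration. Subquotients of $v$-modules are $v$-modules, so $\Delta$ is convex by Lemma \ref{lem:convex}.

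(b) We have an embedding
\[
H_\Delta/Z^\circ\hookrightarrow H_{\Ga(S)}/Z(S)\times H_{\Ga(S')}/Z(S').
\]
So $H_\Delta/Z^\circ$ is finite, of order invertible in $\K$. The elements with degree in $Z^\circ$ act on $W_\Delta$ by the scalars $\chi\chi'$. Hence $Z^\circ\subseteq Z^{tt'}_\Delta$, and each composition factor is one of the modules $T$ in the statement. By Lemma \ref{lem:torus} there are $[Z^{tt'}_\Delta:Z^\circ]$ such modules, and the characters of $H_\Delta/Z^\circ$ permute them transitively.

By the embedding, such a character is the restriction of $\xi\xi'$, where $\xi\in\T$ is trivial on $Z(S)$ and $\xi'\in\T$ is trivial on $Z(S')$. Since $U_\xi\otimes_RS\simeq S$ and $U_{\xi'}\otimes_RS'\simeq S'$, twisting by it preserves $W_\Delta$ up to isomorphism. So all the $T$ have the same multiplicity, and we find it by comparing dimensions.
\end{proof}

\section{Presentation of the Grothendieck ring}\label{sec:presentation}

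In this section $R$ is the coordinate ring of a smooth irreducible affine curve, and $v$ is the order of vanishing at $\Fm_0$. The ring $\scA(\om,\sM)$ is defined by Proposition \ref{prop:vmod}. For a given $t$ only finitely many arrows have positive length, and removing them leaves finitely many components of $Q$. Arrows of length zero act bijectively on every weight module, so weight modules have finite length. Thus the simple modules of Theorem \ref{thm:simple} form a basis of $\scA(\om,\sM)$, and Theorem \ref{thm:tensor} gives its multiplication table.

To find generators, we will split thin tensor factors off a simple module without changing its support. The next three lemmas prepare this. We allow length functions with nonnegative real values.

\begin{Lemma}\label{lem:hull}
\begin{enumerate}[{\rm (a)}]
\item Let $\Ga$ be geodesic and let $\Fm$ be a vertex of $\Ga$. Let $\mathcal W$ be the set of closed walks at $\Fm$ that are parallel to a walk in $\Ga$ of the same length. Then the union $\widehat\Ga$ of the walks in $\mathcal W$ is convex and contains $\Ga$.
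\item If $\Ga$ is geodesic for $\ell_1,\ldots,\ell_s$, then it is geodesic for $\sum c_j\ell_j$ for all $c_j>0$. Whether it is convex for this sum does not depend on the $c_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The set $\mathcal W$ is closed under concatenation, and $\widehat\Ga$ is strongly connected and contains $\Ga$. Let $\ga$ be a walk in $\widehat\Ga$. Extend it to a closed walk $\ga_1$ at $\Fm$ in $\widehat\Ga$. Choose $\eta\in\mathcal W$ that uses each arrow of $\ga_1$ more often than $\ga_1$ does. Remove the arrows of $\ga_1$ from the multiset of arrows of $\eta$. What remains is balanced at each vertex and has the same support as $\eta$. By Euler's theorem it is the multiset of arrows of a closed walk $\ga_2$ at $\Fm$. Then $\ga_2\ga_1\in\mathcal W$, and $\ga$ is a subwalk of it.

Now let $\ga'$ be parallel to $\ga$ with $\ell(\ga')\le\ell(\ga)$, and replace $\ga$ by $\ga'$ in $\ga_2\ga_1$. The result cannot be shorter, because $\Ga$ is geodesic. So $\ell(\ga')=\ell(\ga)$, the result is in $\mathcal W$, and $\ga'$ lies in $\widehat\Ga$.

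(b) For $\ga$ in $\Ga$ and $\ga'$ parallel to it, all the differences $\ell_j(\ga')-\ell_j(\ga)$ are nonnegative. A positive combination of them vanishes exactly when they all do.
\end{proof}

\begin{Lemma}\label{lem:thin}
There is an integer $e\ge1$, depending only on the $\si_i$ and $\om$, with the following property. Let $\Ga$ be the support of a simple module with parameter $t$. Let $s$ be a parameter such that $\Ga$ is $s$-geodesic and $\ell^s(a)>0$ implies $\ell^t(a)>0$ for every arrow $a$. Then there is a thin simple module with parameter $s^e$ whose support contains $\Ga$.
\end{Lemma}

\begin{proof}
Form $\widehat\Ga$ with respect to $s$. It is also $s^e$-convex. By \eqref{eq:beta} and Theorem \ref{thm:simple}, it is enough to have $\beta^e=1$ for $\beta=\beta^s_{\widehat\Ga}$. Let $\mu:H\to\K^\times$ be the action on $\Fm/\Fm^2$, which is the same for all $\Fm\in\om$. For $c\in K^\times$, the residue of $\si^h(c)/c$ at $\Fm$ is $\mu(h)^{v_\Fm(c)}$. So $\beta^2$ takes values in $\mu(H)$, by \eqref{eq:comm}. If $\mu(H)$ is finite, take $e=2|\mu(H)|$.

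Otherwise some $\mu(h)$ has infinite order. Then $\si^h$ induces an automorphism of infinite order of the smooth projective model, and it has a fixed point. So this model is $\mathbb P^1$. A power of $\si^h$ fixes $\Fm_0$ and all the points at infinity, so there is only one point at infinity. Hence we may write $R=\K[z]$, $\Fm_0=(z)$ and $\si^h(z)=\mu(h)z$. The $\si_i$ commute with $\si^h$, so $\si_i(z)=q_iz$ for some $q_i\in\K^\times$. Thus $Q$ has one vertex, with loops $X_i,Y_i$ of $s$-length $k_i=v(s_i)$.

We evaluate $\beta$ on pairs of loops of $\widehat\Ga$. It is trivial on a pair $X_i,Y_j$. On a pair $X_i,X_j$ or $Y_i,Y_j$ with $i\ne j$, equation \eqref{eq:XX} and its image under $*$ give the value $q_j^{\pm k_i}=q_i^{\mp k_j}$. This is $1$ unless $k_i,k_j>0$.

Suppose that $k_i,k_j>0$. A shortest walk of degree $g$ uses $X_i$ only if $g_i>0$, and then every walk of degree $g$ uses $X_i$. The analogous statement holds for $Y_i$, $X_j$ and $Y_j$. So both loops belong to $\Ga$. Hence $q_j^{v(t_i)}$ is a value of $\beta^t_\Ga$, and it is a root of unity by Theorem \ref{thm:simple}. Since $v(t_i)>0$, also $q_j$ is a root of unity. So we can take for $e$ a common multiple of the orders of those $q_j$ that are roots of unity.
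\end{proof}

A \emph{circulation} on a finite quiver is a nonnegative real function $f$ on the arrows whose inflow equals its outflow at each vertex. On a subquiver of $Q$, we define $\deg f$ and $\ell(f)$ by linearity. If $\sM$ is generated by $\tau_1,\ldots,\tau_r$, we write $\tau^\bk=\prod\tau_j^{k_j}$ for $\bk\in\N^r$, and $\ell^\bk=\sum k_j\ell^{\tau_j}$ for $\bk\in\R^r_{\ge0}$.

\begin{Lemma}\label{lem:cone}
Let $\sM$ be generated by $\tau_1,\ldots,\tau_r$. Only finitely many subquivers $\Ga$ are convex for some element of $\sM$. For each of them,
\[
\{\bk\in\R^r_{\ge0}\mid\Ga\text{ is }\ell^\bk\text{-geodesic}\}
\]
is the convex cone spanned by a finite set $E_\Ga\subset\N^r$.
\end{Lemma}

\begin{proof}
Let $B$ be the finite set of arrows that have positive length for some $\tau_j$. Removing $B$ from $Q$ leaves finitely many components, which we call cells. If $a\notin B$ has its source in $\Ga$, then $a^*a$ has length zero and is parallel to a trivial walk, so it lies in $\Ga$. Thus $\Ga$ is a union of cells and of arrows from $B$. This proves the first claim.

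Choose a finite subquiver $Q'\supseteq B$, closed under $*$, which meets each cell $C$ in a nonempty connected subquiver $C'$ with $H_{C'}=H_C$. This is possible because $H_C$ is finitely generated. If $Q$ is finite, take $Q'=Q$. Every walk in $C$ with endpoints in $C'$ is parallel to a walk in $C'$. So $Q'$ and $\Ga'=\Ga\cap Q'$ are strongly connected. We claim that $\Ga$ is geodesic for $\ell=\ell^\bk$ if and only if
\begin{equation}\label{eq:circ}
\ell(f)\le\ell(f')\quad\text{for all circulations $f$ on $\Ga'$ and $f'$ on $Q'$ with }\deg f=\deg f'.
\end{equation}
These pairs $(f,f')$ form a rational polyhedral cone, which is spanned by finitely many integral pairs. So \eqref{eq:circ} amounts to finitely many integral linear inequalities on $\bk$, and the claim proves the lemma.

Assume \eqref{eq:circ}. Given a walk in $\Ga$ and a parallel walk, extend both by the same walks in $\Ga$ to closed walks at a vertex of $\Ga'$. Replace their segments inside cells by parallel walks in $Q'$. This changes neither length, and \eqref{eq:circ} applies to the resulting walks.

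Conversely, let $\Ga$ be geodesic and let $(f,f')$ be an integral pair. Let $f_0$ be the circulation of a closed walk covering $\Ga'$. Let $f_1$ be equal to $1$ on all arrows of $Q'$, so that $\deg f_1=0$. By Euler's theorem, $mf+f_0$ and $mf'+f_0+f_1$ come from parallel closed walks for every $m\in\N$. The first lies in $\Ga$, so $m\ell(f)\le m\ell(f')+\ell(f_1)$. Let $m\to\infty$.
\end{proof}

\begin{Definition}
Let $\CG$ be a set of simple modules with parameters in $\sM$, containing $U_1$. Take commuting variables $x_S$, $S\in\CG$. The parameter of a monomial is the product of the parameters of its factors. A monomial $x_Sx_{S_1}\cdots x_{S_k}$, $k\ge0$, is \emph{standard with head $S$} if each $S_j$ is thin and $\Ga(S_j)\supseteq\Ga(S)$. Its \emph{support} is $\Ga(S)$.
\end{Definition}

The corresponding module $T=S\otimes_RS_1\otimes_R\cdots\otimes_RS_k$ is flat with support $\Ga(S)$, and its holonomy is that of $S$ multiplied by a character. So $T$ is simple and $Z(T)=Z(S)$.

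\begin{Definition}
The set $\CG$ is \emph{complete} if every simple module $T$ with parameter in $\sM$ has the same parameter and support as some standard monomial. In that case we choose such a monomial $m_T$. By Theorem \ref{thm:simple} we can also choose $\xi_T\in\T$ such that $T$ is the tensor product of $U_{\xi_T}$ and the module of $m_T$.

Let $(x_Sm,x_{S'}m')$ be a pair of standard monomials with heads $S,S'$, having the same parameter and support. The pair is \emph{primitive} if there are no factorizations $m=m_1m_2$ and $m'=m_1'm_2'$ in which $m_2$ and $m_2'$ have the same parameter and neither $(m_1,m_1')$ nor $(m_2,m_2')$ is $(1,1)$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $R$ be the coordinate ring of a smooth irreducible affine curve, let $\om$ be any orbit, and let $\sM$ be any monoid of consistent $n$-tuples.
\begin{enumerate}[{\rm (a)}]
\item Let $\CG$ be complete. Then $u_\xi\mapsto[U_\xi]$, $x_S\mapsto[S]$ identifies $\scA(\om,\sM)$ with the commutative $\C$-algebra with generators $u_\xi$, $\xi\in\T$, and $x_S$, $S\in\CG$, and the following relations:
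\begin{enumerate}[{\rm (i)}]
\item $u_1=x_{U_1}=1$ and $u_\xi u_{\xi'}=u_{\xi\xi'}$;
\item $u_\xi x_S=x_S$ if $\xi$ is trivial on $Z(S)$;
\item $x_Sx_{S'}=\sum_T[S\otimes_RS':T]\,u_{\xi_T}m_T$, with the multiplicities of Theorem \ref{thm:tensor};
\item $x_Sm=u_\xi x_{S'}m'$ for each primitive pair, with one choice of $\xi$ for which the two sides give isomorphic modules.
\end{enumerate}
\item If $\sM$ is generated by $\tau_1,\ldots,\tau_r$, then there is a finite complete set. Namely, let $\mathbf b\in\N^r$ be $e$ times the sum of all elements of all the sets $E_\Ga$, with $e$ and $E_\Ga$ as in Lemmas \ref{lem:thin} and \ref{lem:cone}. It suffices to take $U_1$ and, for each $\bk\le\mathbf b$, one simple module with parameter $\tau^\bk$ for each support that occurs.
\item If $\CG$ is finite, then there are finitely many relations {\rm (iii)} and {\rm (iv)}.
\end{enumerate}
\end{Theorem}

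\begin{proof}
We begin with the generators, that is, with (b). Let $T$ be simple, with parameter $\tau^\bk$ and support $\Ga$. By Lemma \ref{lem:cone} we can write $\bk=\sum_jc_je\bk_j$ with distinct $\bk_j\in E_\Ga$ and real $c_j>0$. Put
\[
n_j=\lceil c_j\rceil-1,\qquad\bk'=\bk-\sum_jn_je\bk_j=\sum_j(c_j-n_j)e\bk_j.
\]
Since $0<c_j-n_j\le1$, we have $\bk'\in\N^r$ and $\bk'\le\mathbf b$. By Lemma \ref{lem:hull}(b), $\Ga$ is convex for $\tau^{\bk'}$. By Lemma \ref{lem:thin}, our set contains a thin module $S_j$ with parameter $\tau^{e\bk_j}$ whose support contains $\Ga$. In particular the bicharacter of $\Ga$ for $\tau^{e\bk_j}$ is trivial. By \eqref{eq:beta}, the bicharacters of $\Ga$ for $\tau^\bk$ and $\tau^{\bk'}$ agree. So our set contains a module $S$ with parameter $\tau^{\bk'}$ and support $\Ga$. The standard monomial $x_S\prod_jx_{S_j}^{n_j}$ has the parameter and support of $T$.

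Next we prove (a). Let $\mathscr B$ be the algebra defined by the presentation. The relations hold in $\scA(\om,\sM)$ by Theorems \ref{thm:simple} and \ref{thm:tensor}. So we have a homomorphism $\varphi:\mathscr B\to\scA(\om,\sM)$. Call $u_\xi m$ a \emph{standard term} if $m$ is a standard monomial. By completeness, $\varphi$ maps the standard terms onto the basis of simple classes. It remains to show that they span $\mathscr B$, and that standard terms with the same image are equal in $\mathscr B$.

Let $x_Sm$ be standard with head $S$. By (iii),
\[
(x_Sm)\,x_{S'}=\sum_T[S\otimes_RS':T]\,u_{\xi_T}m_Tm.
\]
Each $T$ that occurs has $\Ga(T)\subseteq\Ga(S)$, so $m_Tm$ is standard. Thus the span of the standard terms is an ideal. It contains $1=x_{U_1}$, so it is $\mathscr B$.

Write $y\sim y'$ if $y=u_\xi y'$ in $\mathscr B$ for some $\xi$. We claim that $x_Sm\sim x_{S'}m'$ for any two standard monomials with the same parameter and support. Use induction on the total number of factors of $m$ and $m'$. For a primitive pair this is (iv). Otherwise take factorizations as in the definition. Since $\sM$ is cancellative, $x_Sm_1$ and $x_{S'}m_1'$ have the same parameter. By induction $x_Sm_1\sim x_{S'}m_1'$ and $x_{S'}m_2\sim x_{S'}m_2'$. Hence
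\[
x_Sm_1m_2\sim x_{S'}m_1'm_2\sim x_{S'}m_1'm_2'.
\]
By the claim, two standard terms with the same image can be written in $\mathscr B$ as $u_\xi x_Sm$ and $u_{\xi'}x_Sm$, with head $S$. By Theorem \ref{thm:simple}, $\xi^{-1}\xi'$ is trivial on $Z(S)$. So they are equal by (ii).

For (c), fix $S$ and $S'$. If one pair $(m,m')\ne(1,1)$ giving equal parameters properly divides another, then the second is not primitive. So the primitive pairs other than $(1,1)$ form an antichain for divisibility, which is finite by Dickson's lemma. The statement about (iii) is clear.
\end{proof}

\section{Finite orbits of the Laurent polynomial ring}\label{sec:roots}

We now take the setting of \cite[\S 4]{HR2} in rank $n$. Let $R=\C[z,z^{-1}]$, let $q$ be a primitive $p$-th root of unity, and let $\si_i(z)=q^{-\alpha_i}z$, where $\alpha_1,\ldots,\alpha_n$ generate $\Z/p\Z$. Put $\phi_k=1-q^{-k}z$ and $\Fm_k=(\phi_k)$. Then $\si_i(\phi_k)=\phi_{k+\alpha_i}$ and $\om=\{\Fm_k\mid k\in\Z/p\Z\}$. Let $\sM$ be the monoid of all consistent tuples whose entries are products of the $\phi_k$. We identify $t\in\sM$ with its length function $\ell$. Translation of indices acts on $Q$, and we write $a+j$ for the translate of an arrow $a$.

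\subsection{Simple modules and products}
For a function on the arrows of $Q$, the \emph{square equations} state that its sums along the walks $X_iY_j$ and $Y_jX_i$ agree, for every source and all $i\ne j$.

\begin{Lemma}
The monoid $\sM$ consists of the $\N$-valued solutions $\ell$ of the square equations with $\ell(a)=\ell(a^*)$.
\end{Lemma}

\begin{proof}
Let $\ell_i(k)$ be the exponent of $\phi_k$ in $t_i$, and put $\partial_jf(k)=f(k+\alpha_j)-f(k)$. The square equations read $\partial_j\ell_i+\partial_i\ell_j=0$, which is the first condition of Theorem \ref{thm:FH}. For distinct indices they give $\partial_i\partial_k\ell_j=-\partial_i\partial_j\ell_k=\partial_j\partial_k\ell_i=-\partial_i\partial_k\ell_j$. So $\partial_i\partial_k\ell_j=0$, which is the second condition.
\end{proof}

Fix square roots $\epsilon_j$ of $1-q^{-j}$ for $0<j<p$, and put
\[
\vartheta_\ell(a)=\prod_{j=1}^{p-1}\epsilon_j^{\ell(a+j)}.
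\]
For an $\ell$-convex $\Ga$ and a character $\xi$ of $\Z^n$, let $S(\ell,\Ga,\xi)$ be the flat representation with support $\Ga$ that has $\C$ at each vertex of $\Ga$, with each arrow $a$ of $\Ga$ acting by $\vartheta_\ell(a)\xi(\deg a)$.

\begin{Proposition}\label{prop:basis}
The $S(\ell,\Ga,\xi)$ are the simple weight modules with parameters in $\sM$. They are classified by $\ell$, $\Ga$ and $\xi|_{H_\Ga}$. In $\scA(\om,\sM)$ we have
\[
[S(\ell,\Ga,\xi)]\,[S(\ell',\Ga',\xi')]=\sum_\Delta[S(\ell+\ell',\Delta,\xi\xi')],
\]
where $\Delta$ runs through the strongly connected components of $\Ga\cap\Ga'$.
\end{Proposition}

\begin{proof}
Extend $\ell$ and $\vartheta_\ell$ to homomorphisms on fundamental groups. Let $w\in\pi_1(\Ga,\Fm_k)$ have degree zero. By \eqref{eq:norm} and \eqref{eq:length},
\[
X_w^2=\Nm(X_w)=\prod_{j\in\Z/p\Z}\phi_{k+j}^{\ell(w+j)}.
\]
In particular all the exponents are even. Modulo the rational functions with value $1$ at $z=0$, the $X_i$ commute by \eqref{eq:XX}, and $Y_i=X_i^{-1}$. So $X_w$ has value $1$ at $z=0$, and therefore $X_w=\prod_j\phi_{k+j}^{\ell(w+j)/2}$. Here $\ell(w)=0$, and evaluating at $z=q^k$ gives $\kappa(w)=\vartheta_\ell(w)$. Thus $\vartheta_\ell$ is a one-dimensional $\kappa$-representation, and Theorem \ref{thm:simple} gives the classification. The product follows from Theorem \ref{thm:tensor}(a) and $\vartheta_{\ell+\ell'}=\vartheta_\ell\vartheta_{\ell'}$.
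\end{proof}

The next argument is of the M\"obius ring type used in \cite{KS}.

\begin{Corollary}
The ring $\scA(\om,\sM)$ is reduced.
\end{Corollary}

\begin{proof}
Let $\Delta$ be strongly connected. Send $[S(\ell,\Ga,\xi)]$ to $(\ell,\xi|_{H_\Delta})$ if $\Delta\subseteq\Ga$, and to zero otherwise. By the product formula this is a homomorphism to the monoid algebra $\C[\sM\times\Hom(H_\Delta,\C^\times)]$. The target is reduced, since it lies in the complex group algebra of an abelian group. A nonzero element has nonzero image if $\Delta$ is maximal among the supports occurring in it.
\end{proof}

\subsection{The torus and explicit generators}
Let $\CN$ be the cone of nonnegative real solutions $\nu$ of the square equations. Here we do not require $\nu(a)=\nu(a^*)$. Put $\ell_\nu(a)=\nu(a)+\nu(a^*)$, which again solves the square equations. Let $Q_\nu$ be obtained from $Q$ by deleting the arrows with $\nu(a)>0$.

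\begin{Lemma}\label{lem:nu}
\begin{enumerate}[{\rm (a)}]
\item The strongly connected components of $Q_\nu$ are $\ell_\nu$-convex.
\item If $\Ga$ is convex for $\ell\in\sM$, then $\Ga\subseteq Q_\nu$ for some $\nu\in\CN$ with $\ell_\nu=\ell$.
\item If $n=2$, then $\nu$ can be chosen in {\rm (b)} so that $\Ga$ is a strongly connected component of $Q_\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The function $\ell_\nu-2\nu$ changes sign under $*$. By the square equations, its lift to $\Z^n$ sums to zero around each unit square. So it takes equal values on parallel walks. If $\ga$ lies in a component and $\ga'$ is parallel to it, then $\ell_\nu(\ga')-\ell_\nu(\ga)=2\nu(\ga')\ge0$. In the case of equality $\ga'$ lies in $Q_\nu$, and hence in that component.

(b) Put $P(\ga)=(\deg\ga,\ell(\ga))\in\R^n\times\R$. Consider the cone spanned by $(0,1)$ and the $P(\ga)$ for closed walks $\ga$. It is rational polyhedral, since the simple cycles suffice. Let $\ga_0$ be a closed walk covering $\Ga$, and let $\CF$ be the smallest face containing $P(\ga_0)$. We have $(0,1)\notin\CF$. Otherwise $P(\ga_0)-(0,\varepsilon)$ would lie in the cone for some $\varepsilon>0$, contrary to \eqref{eq:circ}. So there is a linear form $\lambda$ on $\R^n$ such that $\ell(\ga)\ge\lambda(\deg\ga)$ for all closed walks, with equality exactly when $P(\ga)\in\CF$.

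The weights $\ell(a)-\lambda(\deg a)$ thus have no negative cycles. Let $\psi(\Fm)$ be the least weight of a walk from $\Fm_0$ to $\Fm$. For an arrow $a:\Fm\to\Fn$ put
\[
2\nu(a)=\ell(a)-\lambda(\deg a)+\psi(\Fm)-\psi(\Fn)\ge0.
\]
Then $\nu\in\CN$ and $\ell_\nu=\ell$. A closed walk $\ga$ lies in $Q_\nu$ exactly when $P(\ga)\in\CF$. In particular $\Ga\subseteq Q_\nu$.

(c) If $H_\Ga=0$, then all arrows of $\Ga$ have length zero. By convexity $\Ga$ contains each arrow of length zero that starts in $\Ga$. So $\nu=\ell/2$ works.

Otherwise choose $\ga_0$ in (b) with nonzero degree. Let $\eta$ be a closed walk in $Q_\nu$ at a vertex of $\Ga$. We must show that $\eta$ lies in $\Ga$. Since $P(\ga_0)$ is in the relative interior of $\CF$, we have $mP(\ga_0)-P(\eta)\in\CF$ for a large integer $m$. So this vector is a positive rational combination of vectors $P(\ga_j)\in\CF$, with $\ga_j$ closed. If $\deg\ga_j$ is proportional to $\deg\ga_0$, then $P(\ga_j)$ is a rational multiple of $P(\ga_0)$. If it is not, then $\ga_j$ and $\ga_0$ have nonzero intersection number on the torus $\R^2/H$, so they share a vertex. Collecting the terms of the first kind and clearing denominators gives
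\[
m'P(\ga_0)=n_0P(\eta)+\sum_jn_jP(\ga_j),
\]
where $m'\in\Z$, the other coefficients are positive integers, and each remaining $\ga_j$ meets $\ga_0$. Add $(|m'|+1)P(\ga_0)$ to both sides. The right side now comes from a single closed walk using all arrows of $\eta$. It is parallel to a power of $\ga_0$ and has the same length. By convexity it lies in $\Ga$.
\end{proof}

Let $n=2$. The pairs $\{a,a^*\}$ are the edges of the square grid on the torus $\R^2/H$. Let $Q^\vee$ be the dual quiver. Its vertices are the $p$ squares, and each edge is crossed by one arrow, pointing up or to the right.

\begin{Theorem}\label{thm:torus}
For $n=2$, the monoid $\sM$ is the monoid of integral circulations on $Q^\vee$. The supports of the simple modules with parameter $\ell$ are exactly the subquivers obtained as follows. Write $\ell=f^++f^-$ as a sum of two real circulations. Delete from $Q$ the arrows $X_1,Y_2$ on the edges where $f^+>0$, and the arrows $Y_1,X_2$ on the edges where $f^->0$. Take a strongly connected component of what remains.
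\end{Theorem}

\begin{proof}
Let $f^+$ record the values of $\nu$ on the arrows $X_1,Y_2$, and let $f^-$ record its values on the arrows $Y_1,X_2$. For each of $f^+$ and $f^-$, the square equations say that the left and bottom edges of a square carry the same total as its top and right edges. So $\CN$ is the cone of pairs of circulations on $Q^\vee$, and $\ell_\nu=f^++f^-$. The same reading of the square equations describes $\sM$. Now apply Lemma \ref{lem:nu}(a),(c) and Proposition \ref{prop:basis}.
\end{proof}

\begin{Example}
Let $n=2$ and $t_1=t_2=1-z^p$, so that every arrow has length one. A walk is shortest exactly when it does not use both $X_i$ and $Y_i$ for any $i$. The convex subquivers are the single vertices, the cycles with a single label, and the four subquivers formed by all arrows with two chosen labels of different indices. They carry families of simple modules with zero, one and two parameters respectively. A module with labels $X_1,X_2$ tensored with a module with labels $X_1,Y_2$ has one composition factor on each $X_1$-cycle.
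\end{Example}

\begin{Theorem}\label{thm:explicit}
Put $b=2p+2$ if $n=2$, and $b=2np\cdot4^{np}$ otherwise. The modules $S(\ell,\Ga,1)$ with $\max_a\ell(a)\le b$ form a complete set. For the corresponding generators $x_{\ell,\Ga}$, relations {\rm (ii)--(iv)} of Theorem \ref{thm:main} become
\[
u_\xi x_{\ell,\Ga}=x_{\ell,\Ga}\ \text{ if }\xi|_{H_\Ga}=1,\qquad
x_{\ell,\Ga}\,x_{\ell',\Ga'}=\sum_\Delta m_{\ell+\ell',\Delta},\qquad m=m'.
\]
Here $\Delta$ runs through the strongly connected components of $\Ga\cap\Ga'$, the monomial $m_{\ell,\Delta}$ is a chosen standard monomial with parameter $\ell$ and support $\Delta$, and $(m,m')$ runs through the primitive pairs.
\end{Theorem}

\begin{proof}
Let $\Ga$ be $\ell$-convex and take $\nu$ as in Lemma \ref{lem:nu}(b). By Carath\'eodory's theorem, $\nu=\sum_jc_j\nu_j$ with at most $\dim\CN$ terms, where $c_j>0$ and each $\nu_j$ is the smallest nonzero integral vector on an extreme ray. Each $\nu_j$ vanishes on $\Ga$. Let $\Ga_j$ be the component of $Q_{\nu_j}$ containing $\Ga$, and put
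\[
\ell_j=\ell_{\nu_j}\in\sM,\qquad n_j=\lceil c_j\rceil-1,\qquad\ell'=\ell-\sum_jn_j\ell_j\in\sM.
\]
By Lemmas \ref{lem:nu}(a) and \ref{lem:hull}(b), $\Ga_j$ is $\ell_j$-convex and $\Ga$ is $\ell'$-convex. So $x_{\ell',\Ga}\prod_jx_{\ell_j,\Ga_j}^{n_j}$ is a standard monomial with parameter $\ell$ and support $\Ga$. Since $\ell'\le\sum_j\ell_j$, it remains to show that $\sum_j\ell_j\le b$.

For $n=2$, the circulations on $Q^\vee$ form a cone of dimension $p+1$ whose extreme rays are the simple directed cycles. So $\dim\CN=2p+2$ and $\ell_j\le1$. In general $\dim\CN\le2np$, and an extreme ray is cut out by $2np-1$ integral equations whose coefficient vectors have Euclidean norm at most $2$. Cramer's rule and Hadamard's inequality give $\nu_j\le2^{2np-1}$, so $\ell_j\le4^{np}$. The form of the relations follows from Proposition \ref{prop:basis}.
\end{proof}

\begin{Remark}
Let $n=1$. Rescaling $Y_1$ identifies our tower with that of \cite{HR2}. Call an edge of positive length a break. If there is a break, the convex subquivers are the arcs between consecutive breaks and the two subquivers obtained by deleting all $Y_1$-arrows, or all $X_1$-arrows, at the breaks. A complete set consists of $U_1$, the arcs with their smallest parameter, and the two other modules for each nonempty set $I$ of breaks of length one. In the notation of \cite{HR2}, the arcs give $x_i$ and $x_{ij}$. Relation (iii) identifies the others with $\prod_{i\in I}y_i$ and $\prod_{i\in I}y_i^*$, up to factors $u_\xi$. This recovers the generators of \cite[Theorem 4.3]{HR2}. The relations given there are a shorter list than ours for this case.
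\end{Remark}

\section{Other base rings}\label{sec:other}

We return to an arbitrary domain $R$. A single valuation no longer accounts for all weight modules. However, Theorem \ref{thm:simple} still gives all the simple ones if we let $v$ vary.

\begin{Theorem}\label{thm:domain}
Suppose that $H$ acts trivially on $R$. Then every simple weight module $M$ over $A(t)$ is a $v$-module for some admissible valuation $v$.
\end{Theorem}

\begin{proof}
The field $K$ is central in $\bigoplus_{h\in H}D(t)_h$. By \eqref{eq:comm}, homogeneous elements of this ring commute up to a sign, and the sign is a bicharacter of their degrees. So $M$ is flat with strongly connected support $\Ga$, by Lemma \ref{lem:flat}. After changing the base point we may assume that $\Fm_0$ lies in $\Ga$.

The ring $C=\bigoplus_{h\in2H}A(t)_h$ is a commutative domain, and it commutes with the closed walks at $\Fm_0$. By Schur's lemma it acts on $M_{\Fm_0}$ through a character $\chi:C\to\K$. A homomorphism from a subring of a field to an algebraically closed field extends to a valuation ring of that field, with the maximal ideal as its kernel \cite[Lemma 5.19, Theorem 5.21]{AM}. Extend $\chi$ in this way to a valuation ring $W$ of the fraction field of $C$. Then $W\cap K$ is the ring of an admissible valuation $v$, with residue map $\chi$.

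We check \eqref{eq:vmod}. There is nothing to prove if both walks act by zero. Otherwise their endpoints lie in $\Ga$. Composing on both sides with walks in $\Ga$, we may assume that $\ga$ and $\ga'$ are closed at $\Fm_0$. Choose $\eta\in\{\ga,\ga'\}$ with $M_\eta$ bijective. The elements $X_\eta X_\ga$ and $X_\eta X_{\ga'}=X_\eta X_\ga\,c(\ga,\ga')$ lie in $C$, and $c(\ga,\ga')\in W$. Applying $\chi$ gives $M_\eta M_{\ga'}=c(\ga,\ga')(\Fm_0)M_\eta M_\ga$. Now cancel $M_\eta$.
\end{proof}

Modules that belong to different valuations cannot always be multiplied.

\begin{Proposition}\label{prop:counter}
Let $R$ be $\C[y,z]$, or the coordinate ring of the irreducible nodal curve $y^2=2(z^2-1)^2(z^2+1)$. Let $n=2$ and $\si_1=\si_2=\si$, where $\si(y)=-y$ and $\si(z)=-z$. Let $\Fm_0=(y,z-1)$, so that $H$ acts trivially on $R$. Put
\[
s=z^2-1+y,\qquad t=(s,\si(s)),\qquad t'=(\si(s),s).
\]
There are simple weight modules $S$ over $A(t)$ and $S'$ over $A(t')$ such that the diagonal action does not make $S\otimes_RS'$ an $A(tt')$-module.
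\end{Proposition}

\begin{proof}
Both parameters are consistent by Theorem \ref{thm:FH}. There are discrete admissible valuations $v_+$ and $v_-$ for which $z^2-1$ has value one and $y/(z^2-1)$ has residue $2$ and $-2$ respectively. For the curve, take the two branches at $\Fm_0$. For the plane, take the embeddings in $\C[[\zeta]]$ given by $z=\exp(\zeta)$ and $y=\pm4\zeta$. The residue of $\si(s)/s$ is $-1/3$ for $v_+$ and $-3$ for $v_-$.

For both valuations and both parameters, all arrows have length one. So the arrows labeled $X_1$ and $X_2$ form a convex subquiver $\Ga$. By \eqref{eq:comm} its bicharacter takes values $\pm1$. By Theorem \ref{thm:simple} there are a simple $v_+$-module $S$ with parameter $t$ and a simple $v_-$-module $S'$ with parameter $t'$, both with support $\Ga$. They are weight modules by Proposition \ref{prop:vmod}(a).

By \eqref{eq:XX} and \eqref{eq:vmod}, we have $X_1X_2=-\frac13X_2X_1\ne0$ on both $S_{\Fm_0}$ and $S'_{\Fm_0}$. Hence $X_1X_2=\frac19X_2X_1\ne0$ on their tensor product. But $t_1t_1'=s\,\si(s)$ is fixed by $\si$, so \eqref{eq:XX} shows that $X_1$ and $X_2$ commute in $A(tt')$.
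\end{proof}

\begin{Remark}
On the plane $\si$ has a square root, so this example falls within the setting of \cite{HR1}. It shows that \cite[Theorem 3.3]{HR1}, as stated in the arXiv version, needs a hypothesis on $R$ when $n\ge2$. The proof there uses that a tensor product of torsion-free $R$-modules is torsion-free. This holds over a Dedekind domain, so the Grothendieck rings computed in \cite{HR1,HR2} are not affected.
\end{Remark}

\end{document}
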